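\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate,hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\Liesp}{\mathfrak{sp}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dcris}{\mathbf{D}_{\mathrm{cris}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
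\DeclareMathOperator{\spin}{spin}

\begin{document}

\title{Paramodularity in conductor $277$ from two Euler factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brumer, Pacetti, Poor, Tornar\'ia, Voight, and Yuen that the abelian surface of conductor $277$ is paramodular. It needs Hecke eigenvalues only at $2$ and $3$, and the comparison of Galois representations is carried out by hand.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Paramodularity}

Let $A$ be an abelian surface over $\Q$ of conductor $N$ with $\End(A)=\Z$. The paramodular conjecture of Brumer--Kramer \cite{BK14} predicts that $L(A,s)$ is the spinor $L$-function of a cusp form of weight $2$ on the paramodular group $K(N)$ that is not a Gritsenko lift. The essential case is that of \emph{typical} surfaces, those whose geometric endomorphism ring is also $\Z$.

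The smallest prime conductor is $277$. Poor--Yuen \cite[Theorem 1.3]{PY} showed that $S_2(K(277))$ contains a single nonlift eigenform up to scaling and that its eigenvalues are rational, and they computed its first few Euler factors. Brumer--Pacetti--Poor--Tornar\'ia--Voight--Yuen \cite{BPPTVY} then matched the whole $L$-function with that of a Jacobian, settling the first typical case of the conjecture.

Other methods are now available. Berger--Klosin \cite{BeK} treat conductor $731$ by deforming a reducible residual representation. Boxer--Calegari--Gee--Pilloni \cite{BCGP} obtain a positive proportion of abelian surfaces from modularity lifting theorems. Booker--Sutherland \cite{BS} enumerate the possible $L$-functions of modular abelian surfaces of small conductor by large numerical computations.

\subsection{Main result}

We give a new proof of the main theorem of \cite{BPPTVY}.

\begin{thm} \label{thm:main}
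Let $A$ be the typical abelian surface of conductor $277$ that is the Jacobian of
\[ X\colon y^2+(x^3+x^2+x+1)y=-x^2-x, \]
and let $f \in S_2(K(277))$ be the nonlift eigenform. Then $L(A,s)=L(f,s,\spin)$. That is, the Euler factors agree at every prime, including $2$ and $277$.
\end{thm}

Theorem \ref{thm:main} comes from a rigidity statement. We call a $4$-dimensional $2$-adic Galois representation \emph{admissible} if it shares a few general features with the Tate module of $A$; they are listed in Definition \ref{defn:adm}.

\begin{thm} \label{thm:rigid}
Two admissible representations with the same characteristic polynomial of Frobenius at $3$ are equivalent.
\end{thm}

\subsection{The method}

As in \cite{BPPTVY}, we follow Faltings and Serre \cite{Se85}: we identify the representations modulo $2$, and then rule out a first discrepancy modulo $2^{r+1}$. In \cite{BPPTVY}, the first step is a search in a database of number fields. The second runs through $4095$ quadratic extensions of a field $K$ of degree $10$ and $24062$ candidate homomorphisms. It ends by requiring the eigenvalues of $f$ for $p \leq 43$, which are found with an algorithm developed for the purpose.

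Two observations remove these computations. First, the residual image is $S_5$, and the Lie algebra $\Liesp_4(\F_2)$ is its permutation module on the ten pairs of letters. By Shapiro's lemma, a discrepancy is therefore a single quadratic character of $\Gal_K$. Second, the Hecke polynomial of $f$ at $2$ has distinct roots, so the $2$-adic representation of $f$ is crystalline by a theorem of Jorza \cite{Jorza}, and Fontaine's ramification bound \cite{Fontaine} applies to it. This bound is strong enough to determine the residual representation. Together with the shape of inertia at $277$, it also leaves just three nontrivial quadratic characters, and the Euler factor at $3$ excludes all three.

\subsection{Contributions and organization}

The closest earlier work, besides \cite{BPPTVY}, is the proof by Brumer--Kramer \cite{BK18} that there is only one isogeny class of conductor $277$. They control finite flat self-extensions of $A[2]$, under a conductor condition at $277$, through quadratic extensions of the same field $K$. Their tools are Honda systems and ray class computations. Theorem \ref{thm:rigid} is an analogue of their result for Galois representations, but we do not use their result: knowing the Euler factor at $3$, we can make do with Fontaine's cruder bound. Playing that bound against discriminant bounds goes back to Fontaine \cite{Fontaine}; see also Schoof \cite{Schoof}. Jorza's theorem was applied to paramodularity, at an odd prime, by Berger--Klosin \cite{BeK}.

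Our contribution is to combine these ideas into a short argument that needs no new machine computation. We quote general theorems on Galois representations and on local components of paramodular forms. Those concerning the prime $2$ are not used in \cite{BPPTVY}, and they are the price of the simplification. The numerical facts we quote are the conductor of $A$, two Hecke polynomials from \cite{PY}, and classical lower bounds for discriminants. No result of \cite{BPPTVY} is used. We do not treat its further examples of conductors $353$ and $587$.

In section \ref{sec:reps} we show that the representations attached to $A$ and $f$ are admissible. Section \ref{sec:fields} contains the number field calculations. We prove Theorem \ref{thm:rigid} in section \ref{sec:FS} and Theorem \ref{thm:main} in section \ref{sec:verify}.

\section{Galois representations of the surface and the form} \label{sec:reps}

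In this section, we define admissibility and check it for $A$ and $f$.

\subsection{Admissible representations}

Write $\Gal_F$ for the absolute Galois group of a field $F$. For each prime $p$, fix decomposition and inertia groups $\Gal_\Q \geq D_p \geq I_p$ and an arithmetic Frobenius $\Frob_p \in D_p$. Let $D_2^u$ be the ramification groups at $2$ in the upper numbering of \cite[Ch.\ IV]{Se79}. Let $\chi$ be the $2$-adic cyclotomic character, with Hodge--Tate weight $1$. Fix a continuous surjection $\theta\colon I_{277} \to \Z_2$.

\begin{defn} \label{defn:adm}
Let $E$ be a finite extension of $\Q_2$. A continuous semisimple representation $\rho\colon \Gal_\Q \to \GL_4(E)$ is \emph{admissible} if the following hold.
\begin{enumerate}[(i)]
\item The trace of $\rho$ takes values in $\Q_2$, and $\rho \simeq \rho^\vee \otimes \chi$.
\item $\rho$ is unramified at all primes $p \neq 2,277$, and $\rho(\sigma)=1+\theta(\sigma)N$ for $\sigma \in I_{277}$, where $N$ is nilpotent of rank at most $1$.
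\item $\rho|_{D_2}$ is crystalline with Hodge--Tate weights in $\{0,1\}$, and the slopes of the Frobenius $\varphi$ on $\Dcris(\rho^\vee)$ lie strictly between $0$ and $1$.
\item $\det(1-\rho(\Frob_3)T) \equiv 1+T+T^2+T^3+T^4 \pmod 2$.
\end{enumerate}
\end{defn}

Equivalence means isomorphism after extending scalars to an algebraic closure $\Q_2^{\mathrm{al}}$. Condition (iii) will be used only through the following lemma.

\begin{lem} \label{lem:at2}
Let $M$ be a $D_2$-stable $\Z_2$-lattice in a finite direct sum of admissible representations.
\begin{enumerate}[\rm (a)]
\item $D_2^u$ acts trivially on $M/2M$ for all $u>1$.
\item The $\F_2[I_2]$-module $M/2M$ has no trivial composition factor.
\end{enumerate}
\end{lem}

\begin{proof}
A crystalline representation with Hodge--Tate weights in $\{0,1\}$ is the rational Tate module of a $2$-divisible group $\mathcal{G}$ over $\Z_2$ (Kisin \cite[Corollary 2.2.6]{Kisin}). After an isogeny, $M$ is the Tate module of $\mathcal{G}$, so $M/2M$ is the generic fiber of $\mathcal{G}[2]$. By Fontaine \cite[Th\'eor\`eme A]{Fontaine}, the ramification groups of index $u>1/(p-1)$ act trivially on the points of a finite flat commutative group scheme over $\Z_p$ killed by $p$. (His numbering is ours shifted by $1$.) This gives (a).

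The condition on slopes says that $\mathcal{G}$ and its dual are connected. A trivial composition factor would give, by schematic closure, a group scheme of order $2$ over the maximal unramified extension $R$ of $\Z_2$ that is connected with connected dual. By Tate--Oort \cite{TO}, a group scheme of order $2$ and its dual have coordinate rings $R[x]/(x^2-ax)$ and $R[x]/(x^2-bx)$ with $ab=2$. One of $a,b$ is a unit, so one of the two is \'etale. This proves (b).
\end{proof}

\subsection{The abelian surface}

Let $\rho_A$ be the representation on the rational $2$-adic Tate module of $A$, and write $L(A,s)=\prod_p L_p(A,p^{-s})^{-1}$. The curve $X$ has $5,9,5,11$ points over $\F_2,\F_4,\F_3,\F_9$, respectively, counting the two points at infinity. Hence
\begin{equation} \label{eqn:euler}
\begin{aligned}
L_2(A,T) &= 1+2T+4T^2+4T^3+4T^4=(1+2T^2)(1+2T+2T^2), \\
L_3(A,T) &= 1+T+T^2+3T^3+9T^4.
\end{aligned}
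\end{equation}
The reciprocal roots of $L_2(A,T)$ are $\pm\sqrt{-2}$ and $-1\pm\sqrt{-1}$. They are distinct, with complex absolute value $\sqrt2$ and $2$-adic valuation $1/2$.

\begin{lem} \label{lem:A}
The representation $\rho_A$ is admissible.
\end{lem}

\begin{proof}
Condition (iv) is visible in \eqref{eqn:euler}. The polynomial in (iv) is irreducible over $\F_2$, so $\rho_A$ is irreducible. The Weil pairing gives (i). Since the conductor is $277$, the group $I_{277}$ fixes a hyperplane pointwise. It preserves the Weil pairing, so it acts by transvections along a single line, and (ii) follows. Good reduction at $2$ and \eqref{eqn:euler} give (iii), with all slopes $1/2$.
\end{proof}

\subsection{The paramodular form}

Write $L(f,s,\spin)=\prod_p Q_p(f,p^{-s})^{-1}$ in the arithmetic normalization. By Poor--Yuen \cite[Theorem 1.3 and \S 7]{PY}, the eigenvalues of $f$ are rational, and its first two Hecke polynomials are the polynomials \eqref{eqn:euler}:
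\begin{equation} \label{eqn:PY}
Q_2(f,T)=L_2(A,T), \qquad Q_3(f,T)=L_3(A,T).
\end{equation}

Because the reciprocal roots of $Q_2(f,T)$ have absolute value $\sqrt2$, the form $f$ is of general type, by Schmidt \cite[Proposition 2.1, Lemma 2.5]{Schmidt}. Thus $f$ generates an irreducible cuspidal representation $\pi$ of $\GSp_4$ with trivial central character. It is generic at all finite places and unramified at $p \neq 277$, and it transfers to a unitary cuspidal representation $\Pi$ of $\GL_4$. (Here, like \cite{BPPTVY}, we rely through \cite{Schmidt} on Arthur's classification.)

A generic representation with a nonzero $K(p)$-fixed vector is unramified or of type IIa \cite[Table A.15]{RS}. There are no cusp forms of weight $2$ and level $1$, so $\pi_{277}$ is of type IIa. Its parameter is the sum of two unramified characters and an unramified twist of the two-dimensional special representation \cite[Tables A.7, A.8]{RS}. In the arithmetic normalization, the eigenvalues of geometric Frobenius are
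\begin{equation} \label{eqn:eigs}
\delta,\quad 277\delta,\quad \gamma,\quad 277/\gamma
\end{equation}
for some $\delta=\pm1$ and $\gamma \in \C^\times$, and
\begin{equation} \label{eqn:Q277}
Q_{277}(f,T)=(1-\delta T)(1-\gamma T)(1-277\gamma^{-1}T).
\end{equation}
The exponents of a unitary generic representation of $\GL_n(\Q_p)$ lie strictly between $-1/2$ and $1/2$ (Tadi\'c \cite{Tadic}). For $\Pi_{277}$ this says that
\begin{equation} \label{eqn:gamma}
1<|\gamma|<277.
\end{equation}

Fix an isomorphism $\C \simeq \Q_2^{\mathrm{al}}$. We state for $f$ the known results on weight $2$ eigenforms of general type.

\begin{thm}[Taylor, Mok, Jorza] \label{thm:galrep}
There are a finite extension $E$ of $\Q_2$ and a continuous semisimple representation $\rho_f\colon \Gal_\Q \to \GL_4(E)$ with the following properties.
\begin{enumerate}[\rm (a)]
\item For $p \neq 2,277$, $\rho_f$ is unramified at $p$ and $\det(1-\rho_f(\Frob_p)T)=Q_p(f,T)$. Moreover $\rho_f \simeq \rho_f^\vee \otimes \chi$.
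\item The semisimplified Weil--Deligne representation of $\rho_f^\vee$ at $277$ is unramified, and geometric Frobenius has the eigenvalues \eqref{eqn:eigs}.
\item The Hodge--Tate--Sen weights of $\rho_f$ are $0,0,1,1$. Since $\pi_2$ is unramified and $Q_2(f,T)$ has distinct roots, $\rho_f|_{D_2}$ is crystalline and $\det(1-\varphi T \mid \Dcris(\rho_f^\vee))=Q_2(f,T)$.
\end{enumerate}
\end{thm}

\begin{proof}
The construction is due to Taylor \cite{Taylor}, given the work of Laumon and Weissauer in higher weight. Part (b) is due to Mok \cite[Theorem 4.14]{Mok}, and crystallinity to Jorza \cite[Theorem 4.1]{Jorza}. These results and the weights are collected in Weiss \cite[\S 3.2]{Weiss}. For the compatibility at $2$ that identifies the eigenvalues of $\varphi$, see Boxer--Pilloni \cite[Theorem 6.11.2(4)]{BP}, applied to $\Pi$.
\end{proof}

\begin{lem} \label{lem:f}
The representation $\rho_f$ is admissible. The monodromy operator of $\rho_f^\vee$ at $277$ kills every generalized Frobenius eigenspace except possibly the line with eigenvalue $277\delta$.
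\end{lem}

\begin{proof}
Conditions (i), (iii), and (iv) follow from Theorem \ref{thm:galrep}, \eqref{eqn:PY}, and the Chebotarev density theorem. By part (b) of the theorem, $I_{277}$ acts on $\rho_f^\vee$ by $\exp(\theta(\sigma)N')$, where $N'$ is the monodromy operator. This operator carries the generalized eigenspace of geometric Frobenius for $x$ into the one for $x/277$. By \eqref{eqn:gamma}, the only pair in \eqref{eqn:eigs} with ratio $277$ is $277\delta,\delta$, and both eigenvalues are simple. This proves the second statement. In particular $N'$ has rank at most $1$, which gives (ii).
\end{proof}

\section{A quintic field and its pair resolvent} \label{sec:fields}

In this section, we prove the two facts about number fields that drive the comparison.

\subsection{The quintic field}

The \emph{root discriminant} of a number field of degree $n$ and discriminant $d$ is $|d|^{1/n}$. We use the following unconditional bounds.
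\begin{enumerate}[(D1)]
\item The root discriminant exceeds $9.7$ if $n \geq 20$, and it exceeds $10.6$ if $n \geq 24$ (the Odlyzko--Poitou bounds, tabulated by Diaz y Diaz \cite{DyD}).
\item A sextic field with $d>0$ has $d \geq 28037$ (Pohst \cite{Pohst}).
\end{enumerate}
Recall that at a tamely ramified prime $p$, the exponent $\ord_p d$ is $n$ minus the number of orbits of inertia on the $n$ embeddings of the field.

The polynomial
\[ g(x)=x^5-x^4+2x^2-x+1 \]
has discriminant $4432=2^4\cdot277$, and
\begin{equation} \label{eqn:eis}
g(1+t)=t^5+2(1+2t+3t^2+3t^3+2t^4)
\end{equation}
is Eisenstein at $2$. So $F=\Q[x]/(g)$ is a field of discriminant $2^4 \cdot 277$ in which $2$ is totally ramified.

\begin{lem} \label{lem:quintic}
Up to isomorphism, $F$ is the only quintic field of discriminant $2^4\cdot 277$ in which $2$ is totally ramified. Its Galois closure has group $S_5$.
\end{lem}

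\begin{proof}
For any such field, inertia is generated by a $5$-cycle at $2$ and by a transposition at $277$, so the Galois group is $S_5$. Suppose $F' \not\simeq F$ is a second such field, with Galois closure $L'$. All subgroups of index $5$ in $S_5$ are conjugate, so $L'$ is not the splitting field of $g$. Hence $\Gal_{L'}$ acts on the roots of $g$ through a nontrivial normal subgroup of $S_5$, and so transitively. It follows that $F \otimes F'$ is a field of degree $25$.

This field is tamely ramified. Inertia has $5$ orbits on its embeddings at $2$, and $9+8=17$ orbits at $277$. Its root discriminant is therefore $(2^{20}\,277^8)^{1/25}<10.54$, contradicting (D1).
\end{proof}

The discriminant of $g$ is positive and is a square modulo $3$, so complex conjugation and $\Frob_3$ are even permutations of the roots. The roots are not all real, since their squares have sum $1$ and product $1$. So complex conjugation is a product of two transpositions. Since $g$ has no root modulo $3$, the permutation $\Frob_3$ is a $5$-cycle.

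\subsection{Quadratic extensions of the pair resolvent}

Let $t \in \Q_2^{\mathrm{al}}$ be a root of \eqref{eqn:eis}, and write $t^5=-2w$. The unit $w$ has a unique fifth root in $1+t\Z_2[t]$. Modulo $t^4$ we have $w \equiv 1+t^2+t^3$ and $w^2 \equiv 1$, so $w^{1/5} \equiv w$. Thus $\varpi=t/w^{1/5}$ satisfies $\varpi^5=-2$, and $t \equiv \varpi+\varpi^3+\varpi^4 \pmod 2$. If $\zeta$ is a primitive fifth root of unity, the roots of $g$ are
\begin{equation} \label{eqn:roots}
\alpha_j \equiv 1+\zeta^j\varpi+\zeta^{3j}\varpi^3+\zeta^{4j}\varpi^4 \pmod 2, \qquad j \in \Z/5\Z.
\end{equation}

Put $\alpha=\alpha_1$ and $\beta=\alpha_{-1}$. Let $K$ be the field of degree $10$ fixed by the stabilizer of the pair $\{\alpha,\beta\}$. The Galois action on the ten pairs of roots gives the following.
\begin{itemize}
\item Complex conjugation fixes two pairs, so $K$ has $2$ real and $4$ complex places.
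\item The primes of $K$ above $3$ have residue degree $5$.
\item The decomposition group at $2$ acts by all affine maps of $\Z/5\Z$, hence transitively on pairs. So $K$ has a single prime $\frakp$ above $2$. The completion is $K_\frakp=\Q_2(\omega,\varpi)$, where $\omega=\zeta+\zeta^{-1}$. It has ramification index $5$, and its valuation ring modulo $2$ is $\F_4[\varpi]/(\varpi^5)$, with $\F_4=\{0,1,\omega,\omega^2\}$.
\item Inertia has $2$ orbits at $2$ and $7$ orbits at $277$, so $K$ has root discriminant $(2^8\,277^3)^{1/10}<9.42$. The Hilbert class field has the same root discriminant, so $K$ has class number $1$ by (D1).
\end{itemize}

\begin{prop} \label{prop:K}
Let $\psi\colon \Gal_K \to \F_2$ be a continuous homomorphism. Suppose that $\psi$ is unramified at all odd primes, has conductor exponent at most $6$ at $\frakp$, and is trivial on the decomposition groups above $3$. Then $\psi=0$.
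\end{prop}

\begin{proof}
Let $U$ be the group of units of $\Z_K[1/2]$ modulo squares. By Dirichlet's theorem, $\dim_{\F_2} U=2+4+1=7$. Since $K$ has class number $1$, the character $\psi$ cuts out $K(\sqrt u)$ for some $u \in U$.

Write $x \in K_\frakp^\times$ as $\varpi^k y$, where $y \equiv c_0(1+c_1\varpi+c_2\varpi^2+c_3\varpi^3) \pmod{\varpi^4}$ with $c_i \in \F_4$ and $c_0 \neq 0$. Define
\[ \lambda(x)=(k \bmod 2,\ c_1,\ c_3+c_1c_2+c_1^3) \in \F_2 \times \F_4 \times \F_4. \]
The last two entries are the coefficients of $1$ and $\varpi^2$ in the logarithmic derivative of $y$. So $\lambda$ is a homomorphism, and it kills squares.

We claim that $\lambda(u)=0$. By the standard description of dyadic quadratic extensions (Hecke's theorem, see \cite[Theorem 10.2.9]{Cohen}), after multiplying $u$ by a square in $K_\frakp$ we are in one of three cases:
\begin{itemize}
\item $\ord_\frakp u=1$, and the conductor exponent is $11$;
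\item $\ord_\frakp(u-1)=j$ is odd with $0<j<10$, and the exponent is $11-j$; or
\item $u \equiv 1 \pmod 4$, and the exponent is $0$.
\end{itemize}
An exponent at most $6$ thus forces $u \equiv 1 \pmod{\varpi^5}$ up to squares, proving the claim.

To find the kernel of $\lambda$ on $U$, consider the algebraic integers
\[ s=\alpha+\beta,\qquad n=\alpha\beta,\qquad m=(\alpha-1)(\beta-1),\qquad \eps=1-m=s-n. \]
Writing $\Nm$ for the norm from $K$ to $\Q$, we have $\Nm n=g(0)^4=1$ and $\Nm m=g(1)^4=16$. For the other norms we use Orlando's formula \cite[Ch.\ XV, \S 7]{Gant}: the roots $z_i$ of $z^5+a_1z^4+\dots+a_5$ satisfy
\[ \prod_{i<j}(z_i+z_j)=(a_1a_2-a_3)(a_3a_4-a_2a_5)-(a_1a_4-a_5)^2. \]
We apply it to three fractional linear transforms of $\alpha$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
z(\alpha) & \text{minimal polynomial of } z(\alpha) & z(\alpha)+z(\beta) & \text{its norm} \\ \hline
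\alpha & z^5-z^4+2z^2-z+1 & s & 4 \\
(\alpha+1)/(\alpha-1) & z^5-z^4+6z^3+2z^2+9z-1 & 2(n-1)/m & -2^8 \\
2/\alpha-1 & z^5+3z^4+10z^3+22z^2+5z+23 & 2\eps/n & -2^{10}
\end{array}
\]
So $\Nm s=4$, $\Nm(n-1)=-4$, and $\Nm\eps=-1$. In particular $s,m,n,n-1,\eps$ are all units of $\Z_K[1/2]$.

We read the expansions of $s$ and $m$ from \eqref{eqn:roots}, using $\zeta^2+\zeta^{-2}=\zeta^3+\zeta^{-3} \equiv \omega^2 \pmod 2$. Those of $n$ and $n-1$ follow from $n-1=m+s-2$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c}
x & \text{expansion, with the unit factor modulo } \varpi^4 & \lambda(x) \\ \hline
2 & \varpi^5 & (1,0,0) \\
s & \omega\varpi\,(1+\omega\varpi^2+\varpi^3) & (1,0,1) \\
m & \varpi^2\,(1+\omega^2\varpi^2+\omega^2\varpi^3) & (0,0,\omega^2) \\
n & 1+\omega\varpi+\varpi^2+\omega^2\varpi^3 & (0,\omega,0) \\
n-1 & \omega\varpi\,(1+\omega^2\varpi+\omega\varpi^2+\omega^2\varpi^3) & (1,\omega^2,\omega^2) \\ \hline
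-1 & 1 & (0,0,0) \\
\eps & 1+\varpi^2 & (0,0,0)
\end{array}
\]
The first five values are linearly independent over $\F_2$. Hence the kernel of $\lambda$ on $U$ has order $4$, and it contains $\pm1$ and $\pm\eps$.

Now $-1$ is not a square at a prime above $3$, where the residue field is $\F_{3^5}$. Neither $\eps$ nor $-\eps$ is a square at all primes above $3$, because $\Nm(\pm\eps)=-1$ is not a square in $\Q_3$. So the classes $\pm1,\pm\eps$ are distinct and make up the kernel, and only the trivial one is a square at all primes above $3$. Therefore $u=1$ in $U$.
\end{proof}

\section{The Faltings--Serre argument} \label{sec:FS}

In this section, we prove Theorem \ref{thm:rigid}, first modulo $2$ and then modulo all powers of $2$.

\subsection{The residual representation}

Let $V$ be the $\F_2$-vector space of subsets of even size of the set of roots of $g$, under symmetric difference. It carries the nondegenerate alternating form $\langle x,y\rangle=\#(x\cap y) \bmod 2$. Fix a symplectic basis of $V$, and let $\rhobar\colon \Gal_\Q \to \Sp_4(\F_2)$ be the resulting representation.

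\begin{prop} \label{prop:residual}
Every admissible representation $\rho$ is equivalent to one that takes values in $\GSp_4(\Z_2)$, has similitude character $\chi$, and reduces to $\rhobar$.
\end{prop}

\begin{proof}
\emph{Step 1: an action on six letters.} The semisimplified reduction of $\rho$ has characteristic polynomials in $\F_2[T]$, so it is realized on an $\F_2$-vector space $W$ \cite[Lemme 6.13]{DS}. By (iv), $W$ is irreducible. It is therefore a composition factor of $M/2M$ for a stable lattice $M$ in $\rho$, and both conclusions of Lemma \ref{lem:at2} hold for $W$.

By (i), $W$ has a nonzero invariant bilinear form $B$. If $B$ is not symmetric, replace it by $B(x,y)+B(y,x)$. Then $x \mapsto B(x,x)$ is an invariant linear form, hence zero. So $B$ is alternating, and it is nondegenerate by irreducibility. (This is Fong's lemma.)

Identify $W$ with the space of even subsets of six letters modulo complementation. This gives the usual isomorphism $\Sp(W) \simeq S_6$, in which transvections are transpositions. So $\Gal_\Q$ acts on the six letters. By (iv), $\Frob_3$ is a $5$-cycle. By (ii), the image of $I_{277}$ is trivial or generated by a transposition. The corresponding \'etale algebra of degree $6$ thus has discriminant $d=\pm2^a\,277^b$ with $b \leq 1$.

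\emph{Step 2: the discriminant.} If $a$ were odd, $\Q_2(\sqrt d)$ would have ramification break $2$, contrary to Lemma \ref{lem:at2}(a). So $a$ is even and $2^a\,277^b \equiv 1 \pmod 3$. Since $\Frob_3$ is even, $d$ is a square modulo $3$, so $d>0$. Hence $\Q(\sqrt d) \subseteq \Q(\sqrt{277})$ is unramified at $2$, and the image $J$ of $I_2$ lies in $A_6$.

Write $J=P \rtimes C$, where $P$ is the wild inertia group and $C$ is cyclic of odd order. The normal $2$-subgroup $P$ acts trivially on every composition factor of the $J$-module $W$. So Lemma \ref{lem:at2}(b) shows that $C$ fixes no nonzero vector. The identity and the $3$-cycles do fix one, so $C$ is generated by a $5$-cycle or by a product of two disjoint $3$-cycles. The centralizers of these elements in $A_6$ have odd order, so $C$ acts freely on $P \smallsetminus \{1\}$. As $\#P$ divides $8$, there are two cases.
\begin{itemize}
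\item $P=1$. Then $J=C$ has two orbits, and $a=4$.
\item $\#P=4$ and $\#C=3$. Then $C$ permutes the nonidentity elements of $P$ transitively. So the lower ramification groups are $J_1=\dots=J_k=P$ and $J_{k+1}=1$ for some $k \geq 1$. The upper break is $k/3$, so $k \leq 3$ by Lemma \ref{lem:at2}(a). The group $C$ acts on $J_k/J_{k+1}$ by the $k$th power of the tame character \cite[IV, \S 2, Proposition 9]{Se79}, so $k \neq 3$. Each involution in $P$ fixes two letters, so $P$ has three orbits. Therefore
\[ a=\sum_{i \geq 0} \frac{6-\#\{\text{orbits of } J_i\}}{[J:J_i]} \leq 5+k \leq 7. \]
\end{itemize}
Since $a$ is even, in both cases $0<d \leq 2^6 \cdot 277=17728$.

\emph{Step 3: the field.} By (D2), the action on the six letters is not transitive. It contains a $5$-cycle, so the orbits have sizes $5$ and $1$. Then $C$ fixes a letter, so $\#C=5$, whence $P=1$ and $a=4$. The large orbit defines a quintic field of discriminant $2^4\,277^b$ in which $2$ is totally ramified, and $b=1$ by Minkowski's bound. By Lemma \ref{lem:quintic} this field is $F$, so $W \simeq V$.

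\emph{Step 4: a symplectic lattice.} The commutant of $\rhobar$ is a field. It preserves the $\F_2$-line $(\sigma-1)V$ for a transposition $\sigma$, so it is $\F_2$. Thus $\rhobar$ is absolutely irreducible. A representation with traces in $\Z_2$ and absolutely irreducible reduction can be realized over $\Z_2$ (Carayol \cite[Th\'eor\`eme 2]{Carayol}). So we may assume that $\rho$ acts on $\Z_2^4$, with reduction $V$.

By (i) and Schur's lemma, $\rho$ preserves a nondegenerate form $B$ up to the factor $\chi$, and $B$ is symmetric or alternating. The operator $N$ in (ii) is skew-adjoint for $B$. It has rank $1$, because $V$ is ramified at $277$. If $B$ were symmetric, $B(Nx,y)$ would be an alternating form of rank $1$, which is impossible. So $B$ is alternating. Scale $B$ to be integral and nonzero modulo $2$. Its reduction is then the only nonzero invariant form $\langle\,,\rangle$ on $V$, and we finish by lifting the chosen symplectic basis.
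\end{proof}

\subsection{The Lie algebra}

Let $\Liesp(V)$ be the space of $Y \in \End(V)$ for which $\langle Yx,y\rangle$ is symmetric in $x,y$. The group $\Gal_\Q$ acts on it by conjugation, written $\sigma\cdot Y$. For each pair $e \in V$ of roots of $g$, define $Y_e \in \Liesp(V)$ by $Y_e(x)=\langle x,e\rangle e$.

\begin{lem} \label{lem:shapiro}
The ten elements $Y_e$ form a basis of $\Liesp(V)$. For a continuous cocycle $\mu\colon \Gal_\Q \to \Liesp(V)$ and $\sigma \in \Gal_K$, let $\psi(\sigma)$ be the coefficient of $Y_{\{\alpha,\beta\}}$ in $\mu(\sigma)$. Then $\psi\colon \Gal_K \to \F_2$ is a homomorphism, and the following hold.
\begin{enumerate}[\rm (a)]
\item If $\psi=0$, then $\mu$ is a coboundary.
\item If $\mu$ vanishes on a subgroup $H \leq \Gal_\Q$, then $\psi$ vanishes on $H' \cap \Gal_K$ for every conjugate $H'$ of $H$.
\end{enumerate}
\end{lem}

\begin{proof}
The form identifies $\Liesp(V)$ with the symmetric tensors in $V \otimes V$, and $Y_e$ with $e \otimes e$. The four pairs $e_1,\dots,e_4$ containing a given root are a basis of $V$, and the other six pairs are the sums $e_i+e_j$. So the $Y_e$ form a basis. Since $\sigma \cdot Y_e=Y_{\sigma e}$, the module $\Liesp(V)$ is induced from the trivial $\Gal_K$-module $\F_2$. The map $\mu \mapsto \psi$ is the isomorphism $H^1(\Gal_\Q,\Liesp(V)) \simeq H^1(\Gal_K,\F_2)$ of Shapiro's lemma, which gives (a).

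For (b), if $\sigma \in \eta H\eta^{-1}$, the cocycle relation gives $\mu(\sigma)=\mu(\eta)-\sigma\cdot\mu(\eta)$. When $\sigma$ also fixes $\{\alpha,\beta\}$, the coefficient of $Y_{\{\alpha,\beta\}}$ in this difference is zero.
\end{proof}

\subsection{Deformations}

\begin{proof}[Proof of Theorem \textup{\ref{thm:rigid}}]
By Proposition \ref{prop:residual}, we may assume that the two representations $\rho_1,\rho_2$ take values in $\GSp_4(\Z_2)$, have similitude character $\chi$, and reduce to $\rhobar$. Suppose that $\rho_1 \equiv \rho_2 \pmod{2^r}$ for some $r \geq 1$. We show that the congruence holds modulo $2^{r+1}$ after conjugating $\rho_2$ by an element of $\GSp_4(\Z_2)$ congruent to $1$ modulo $2^r$. The product of these elements over all $r$ converges, so this proves the theorem.

\emph{The prime $277$.} Let $N_1,N_2$ be the operators in (ii). They are skew-adjoint of rank $1$, congruent modulo $2^r$, and nonzero modulo $2$. Choose $x \in \Z_2^4$ such that $v_i=N_ix$ is nonzero modulo $2$. Then $N_i=c_i\langle\,\cdot\,,v_i\rangle v_i$ with $c_i \in \Z_2$, and $c_i\langle x,v_i\rangle=1$. So the planes $\Z_2x+\Z_2v_i$ are unimodular and congruent modulo $2^r$. Their orthogonal complements therefore have bases $y_i,z_i$ that are congruent modulo $2^r$. Rescale $z_i$ so that $\langle y_i,z_i\rangle=\langle x,v_i\rangle$; the congruence is preserved. The linear map
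\[ h\colon (x,v_2,y_2,z_2) \mapsto (x,v_1,y_1,z_1) \]
is a similitude congruent to $1$ modulo $2^r$. Since $N_i$ sends $x$ to $v_i$ and kills $v_i,y_i,z_i$, we have $hN_2=N_1h$. Conjugating $\rho_2$ by $h$, we may assume that $\rho_1=\rho_2$ on $I_{277}$.

Now define $\mu\colon \Gal_\Q \to \End(V)$ by
\begin{equation} \label{eqn:mu}
\rho_1(\sigma) \equiv (1+2^r\mu(\sigma))\rho_2(\sigma) \pmod{2^{r+1}}.
\end{equation}
Then $\mu(\sigma\tau)=\mu(\sigma)+\sigma\cdot\mu(\tau)$. The values of $\mu$ lie in $\Liesp(V)$, because $\rho_1(\sigma)\rho_2(\sigma)^{-1} \in \Sp_4(\Z_2)$. Let $\psi$ be the character attached to $\mu$ in Lemma \ref{lem:shapiro}. Since $\mu$ vanishes on $I_p$ for every odd $p$, including $277$, Lemma \ref{lem:shapiro}(b) shows that $\psi$ is unramified at all odd primes.

\emph{The prime $2$.} The lattice $M=\{(y+2^rz,\,y) : y,z \in \Z_2^4\}$ is stable under $\rho_1 \oplus \rho_2$. In the coordinates $(z,y)$, an element $\sigma$ acts on $M/2M$ by
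\[ \begin{pmatrix} \rhobar(\sigma) & \mu(\sigma)\rhobar(\sigma) \\ 0 & \rhobar(\sigma) \end{pmatrix}. \]
By Lemma \ref{lem:at2}(a), $\mu$ vanishes on $D_2^u$ for $u>1$. The extension $K_\frakp \supseteq \Q_2$ is tame with ramification index $5$, so $\Gal_{\Q_2}^u=\Gal_{K_\frakp}^{5u}$ for $u>0$. Hence $\psi$ vanishes on $\Gal_{K_\frakp}^v$ for $v>5$, and its conductor exponent at $\frakp$ is at most $6$.

\emph{The prime $3$.} Let $\phi=\Frob_3$ and $S=\rhobar(\phi)$. By (iv), $S^5=1$, and $\F_2[S] \simeq \F_{16}$ is its own centralizer in $\End(V)$. For every $j$, the cocycle relation gives
\[ \mu(\phi^5)+\mu(\phi^j)=\mu(\phi^{j+5})=\mu(\phi^j)+S^j\mu(\phi^5)S^{-j}. \]
So $\mu(\phi^5)$ commutes with $S$ and lies in $\F_2[S]$. The matrices $\rho_1(\phi)$ and $\rho_2(\phi)$ have the same characteristic polynomial, so their powers have the same traces. By \eqref{eqn:mu}, this gives $\tr(\mu(\phi^j)S^j)=0$ for all $j$. Subtracting the cases $j$ and $j+5$, we get
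\[ \tr(\mu(\phi^5)S^j)=0 \quad \text{for all } j. \]
The trace form of $\F_{16}$ over $\F_2$ is nondegenerate, so $\mu(\phi^5)=0$. Thus $\mu$ vanishes on $D_3 \cap \ker\rhobar$, which is topologically generated by $I_3$ and $\phi^5$. A $5$-cycle fixes no pair, so every decomposition group of $\Gal_K$ above $3$ is a $\Gal_\Q$-conjugate of this group. By Lemma \ref{lem:shapiro}(b), $\psi$ is trivial on all of them.

\emph{Conclusion.} Proposition \ref{prop:K} now gives $\psi=0$. By Lemma \ref{lem:shapiro}(a), there is $Y \in \Liesp(V)$ with $\mu(\sigma)=Y-\sigma\cdot Y$ for all $\sigma$. As $\Sp_4$ is smooth, there is $h' \in \Sp_4(\Z_2)$ with $h' \equiv 1+2^rY \pmod{2^{r+1}}$. Then $h'\rho_2h'^{-1} \equiv \rho_1 \pmod{2^{r+1}}$ by \eqref{eqn:mu}, as required.
\end{proof}

\section{Verifying paramodularity} \label{sec:verify}

It remains to pass from Galois representations to Euler factors.

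\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
The representations $\rho_A$ and $\rho_f$ are admissible by Lemmas \ref{lem:A} and \ref{lem:f}. They have the same characteristic polynomial at $\Frob_3$ by \eqref{eqn:PY}. By Theorem \ref{thm:rigid} they are equivalent, so $L_p(A,T)=Q_p(f,T)$ for all $p \neq 2,277$. The case $p=2$ is part of \eqref{eqn:PY}.

Finally, $L_{277}(A,T)$ is the reversed characteristic polynomial of geometric Frobenius on the inertia invariants of $\rho_A^\vee \simeq \rho_f^\vee$. These invariants have dimension $3$, since $A$ has conductor $277$. By Lemma \ref{lem:f}, they contain the generalized eigenspaces for $\delta$, $\gamma$, and $277/\gamma$, whose sum also has dimension $3$. Therefore
\[ L_{277}(A,T)=(1-\delta T)(1-\gamma T)(1-277\gamma^{-1}T)=Q_{277}(f,T) \]
by \eqref{eqn:Q277}. All Euler factors agree, and $L(A,s)=L(f,s,\spin)$.
\end{proof}

\begin{thebibliography}{99}

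\bibitem{BeK} T.~Berger and K.~Klosin, \emph{Deformations of Saito--Kurokawa type and the paramodular conjecture}, with an appendix by C.~Poor, J.~Shurman, and D.~S.~Yuen, Amer.\ J.\ Math.\ \textbf{142} (2020); arXiv:1710.10228.

\bibitem{BS} A.~R.~Booker and A.~V.~Sutherland, \emph{$L$-functions from nothing}, arXiv:2612.02193.

\bibitem{BCGP} G.~Boxer, F.~Calegari, T.~Gee, and V.~Pilloni, \emph{Modularity theorems for abelian surfaces}, arXiv:2502.20645.

\bibitem{BP} G.~Boxer and V.~Pilloni, \emph{Higher Coleman theory}, arXiv:2110.10251.

\bibitem{BK14} A.~Brumer and K.~Kramer, \emph{Paramodular abelian varieties of odd conductor}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{366} (2014), 2463--2516.

\bibitem{BK18} A.~Brumer and K.~Kramer, \emph{Certain abelian varieties bad at only one prime}, Algebra Number Theory \textbf{12} (2018); arXiv:1510.06249.

\bibitem{BPPTVY} A.~Brumer, A.~Pacetti, C.~Poor, G.~Tornar\'ia, J.~Voight, and D.~S.~Yuen, \emph{On the paramodularity of typical abelian surfaces}, Algebra Number Theory \textbf{13} (2019); with an appendix by J.-P.~Serre in arXiv:1805.10873.

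\bibitem{Carayol} H.~Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp.\ Math.\ \textbf{165} (1994), 213--237.

\bibitem{Cohen} H.~Cohen, \emph{Advanced topics in computational number theory}, Grad.\ Texts in Math.\ 193, Springer, 2000.

\bibitem{DS} P.~Deligne and J.-P.~Serre, \emph{Formes modulaires de poids $1$}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) \textbf{7} (1974), 507--530.

\bibitem{DyD} F.~Diaz y Diaz, \emph{Tables minorant la racine $n$-i\`eme du discriminant d'un corps de degr\'e $n$}, Publ.\ Math.\ d'Orsay 80-06, 1980.

\bibitem{Fontaine} J.-M.~Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$}, Invent.\ Math.\ \textbf{81} (1985), 515--538.

\bibitem{Gant} F.~R.~Gantmacher, \emph{The theory of matrices}, vol.~2, Chelsea, 1959.

\bibitem{Jorza} A.~Jorza, \emph{$p$-adic families and Galois representations for $\GSp(4)$ and $\GL(2)$}, Math.\ Res.\ Lett.\ \textbf{19} (2012), 987--996.

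\bibitem{Kisin} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic geometry and number theory, Progr.\ Math.\ 253, Birkh\"auser, 2006, 459--496.

\bibitem{Mok} C.~P.~Mok, \emph{Galois representations attached to automorphic forms on $\GL_2$ over CM fields}, Compos.\ Math.\ \textbf{150} (2014), 523--567.

\bibitem{Pohst} M.~Pohst, \emph{On the computation of number fields of small discriminants including the minimum discriminants of sixth degree fields}, J.\ Number Theory \textbf{14} (1982), 99--117.

\bibitem{PY} C.~Poor and D.~S.~Yuen, \emph{Paramodular cusp forms}, Math.\ Comp.\ \textbf{84} (2015), 1401--1438.

\bibitem{RS} B.~Roberts and R.~Schmidt, \emph{Local newforms for $\GSp(4)$}, Lecture Notes in Math.\ 1918, Springer, 2007.

\bibitem{Schmidt} R.~Schmidt, \emph{Packet structure and paramodular forms}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{370} (2018), 3085--3112.

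\bibitem{Schoof} R.~Schoof, \emph{Abelian varieties over $\Q$ with bad reduction in one prime only}, Compos.\ Math.\ \textbf{141} (2005), 847--868.

\bibitem{Se79} J.-P.~Serre, \emph{Local fields}, Grad.\ Texts in Math.\ 67, Springer, 1979.

\bibitem{Se85} J.-P.~Serre, \emph{R\'esum\'e des cours de 1984--1985}, Annuaire du Coll\`ege de France (1985), 85--90.

\bibitem{Tadic} M.~Tadi\'c, \emph{Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case)}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) \textbf{19} (1986), 335--382.

\bibitem{TO} J.~Tate and F.~Oort, \emph{Group schemes of prime order}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) \textbf{3} (1970), 1--21.

\bibitem{Taylor} R.~Taylor, \emph{Galois representations associated to Siegel modular forms of low weight}, Duke Math.\ J.\ \textbf{63} (1991), 281--332.

\bibitem{Weiss} A.~Weiss, \emph{On the images of Galois representations attached to low weight Siegel modular forms}, J.\ London Math.\ Soc.\ \textbf{106} (2022); arXiv:1802.08537.

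\end{thebibliography}

\end{document}
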